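\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode,bookmarks,colorlinks,linkcolor=blue,citecolor=green]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bc}[1]{\textbf{\cite{#1}}}
\newcommand{\br}[1]{(\textbf{\ref{#1}})}

\begin{document}

\title{Classification of hydrodynamic reductions of the Benney, modified
Benney and Harry Dym chains and their transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All local holomorphic hydrodynamic reductions of the Benney, modified Benney
and Harry Dym chains are classified. Neither Riemann invariants nor distinct
characteristic speeds are assumed. A necessary and sufficient condition is
found for a reduction to come from a Benney reduction by the Miura type and
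reciprocal transformations. The Harry Dym chain has reductions which violate
this condition, and it has reductions which are nowhere diagonalisable.
\end{abstract}

\tableofcontents

\vspace{1cm}

\textit{keywords}: hydrodynamic chain, hydrodynamic reduction, Jordan block,
Loewner equation, Miura type transformation, reciprocal transformation.

\section{Introduction}

A hydrodynamic reduction replaces a hydrodynamic chain by a system with
finitely many components, and so gives solutions of the chain and of the
associated 2+1 equation (see \bc{GT1}, \bc{FK}). Pavlov \bc{Pavlov} carried
the Zakharov and waterbag reductions of the Benney chain over to the modified
Benney and Harry Dym chains, and noted that the other Benney reductions can be
treated likewise. In this paper we describe \emph{all} reductions of the three
chains, and we determine exactly which of them such a recalculation can reach.

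We begin with the chains. The Benney chain \bc{Benney}, the modified Benney
chain \bc{Kuper} and the chain of the dispersionless 2+1 Harry Dym equation
(see \bc{Chang}) are
\begin{align}
A_{t}^{k}&=A_{x}^{k+1}+kA^{k-1}A_{x}^{0}, & k&\geqslant 0,  \label{A}\\
B_{t}^{k}&=B_{x}^{k+1}+B^{0}B_{x}^{k}+kB^{k}B_{x}^{0}, & k&\geqslant 0,
\label{B}\\
C_{y}^{k}&=(C^{-1})^{2}C_{z}^{k+1}+(k+1)C^{k+1}C^{-1}C_{z}^{-1},
& k&\geqslant -1,  \label{C}
\end{align}
where $C^{-1}\neq 0$. Their moments are collected in the formal series
\begin{equation}
\lambda =\mu +\sum_{k\geqslant 0}\frac{A^{k}}{\mu ^{k+1}},\qquad
\lambda =p+\sum_{k\geqslant 0}\frac{B^{k}}{p^{k}},\qquad
\lambda =\sum_{k\geqslant -1}\frac{C^{k}}{q^{k}}.  \label{series}
\end{equation}
Put $a=B^{0}=C^{0}$ and $c=C^{-1}$. The Miura type transformations identify
these series, and the reciprocal transformation relates the independent
variables:
\begin{equation}
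\mu =p+a,\qquad p=cq,\qquad dz=c\,dx+ac\,dt,\qquad dy=dt.  \label{miura}
\end{equation}
They take \br{C} to \br{B} and \br{B} to \br{A} (see \bc{Kuper},
\bc{ChenTu}, \bc{Pavlov}).

For distinct characteristic speeds the theory is well developed. Gibbons and
Tsarev \bc{GT1}, \bc{GT2} showed that $N$-component Benney reductions are
semi-Hamiltonian, depend on $N$ functions of one variable, and are connected
with Loewner equations and slit maps (see the review \bc{ATZ}). Ma\~{n}as
\bc{Manas} related the reductions of the three hierarchies in both directions,
assuming that the Loewner equations have $N$ simple poles, which must be
nonzero for the inverse transformations. Chang \bc{Chang} derived the
Gibbons--Tsarev system for \br{C}. He concluded from the vanishing of the
Haantjes tensor that every reduction of \br{C} is diagonalisable, but this
test requires distinct eigenvalues.

Less is known about multiple speeds. Jordan blocks occur in reductions of
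linearly degenerate equations \bc{XF}. Recently Arsie, Lorenzoni, Perletti and
van Gemst \bc{ALPG} proved that the dKP equation has no non-diagonalisable
reductions associated with regular non-semisimple $F$-manifolds.

We make no assumption on the matrix of a reduction. The results are as
follows.

\begin{enumerate}
\item For each of the three chains, the germs of $N$-component reductions
through a given point correspond one-to-one to monic polynomials $\Pi (p,s)$
of degree $N$ in $p$, whose coefficients are arbitrary holomorphic germs in
$s$. Multiple roots are allowed (Theorem \ref{param}).

\item The germs of Benney reductions through a given point also correspond
one-to-one to finite collections of finite groups of local conformal maps.
Each reduction is recovered from its groups by a gluing construction (Theorem
\ref{benney}).

\item In a Benney reduction, Jordan blocks of sizes $m_{1},\dots ,m_{l}$ occur
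on a smooth submanifold of codimension exactly $\sum (m_{j}-1)$. Thus the
exclusion of Jordan blocks on open sets needs no $F$-manifold hypothesis. It
holds for \br{B} too. It fails for \br{C}, with exactly one exception: a
single $2\times 2$ block with zero speed (Theorem \ref{jordan}).

\item A reduction of \br{B} or \br{C} comes from a Benney reduction if and
only if an explicit first order ODE, built from $\Pi $, has a holomorphic
first integral (Theorem \ref{criterion}). Outside a hypersurface this is
always so, and there are exactly two types of reductions of \br{B} and three
types for \br{C}; the examples of \bc{Pavlov} are of one type. On the
hypersurface the condition can fail, for every $N$ (Theorems \ref{mB} and
\ref{HD}).
\end{enumerate}

All statements are local, and all functions are holomorphic unless we say
otherwise. The series \br{series} need not converge.

\section{Hydrodynamic reductions and their Jordan blocks}

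Let us label the chains \br{A}, \br{B}, \br{C} by $r=0,1,2$. When they are
treated together, we write $p$ for the spectral variable and $x,t$ for the
independent variables. The moment $u^{k}$, $k\geqslant 0$, is the coefficient
of $p^{r-1-k}$ in $\lambda $, and $\M_{r}$ is the set of all series of the
corresponding form \br{series}. A \textit{family} in $\M_{r}$ is a series
whose moments are holomorphic functions on a common manifold. The space of
polynomials of degree less than $N$ is denoted by $\Pol_{N}$.

Each chain is the flow $t=t_{1}$ of the hierarchy
\begin{equation}
\lambda _{t_{n}}=\partial _{p}H_{n}\,\lambda _{x}-\partial _{x}H_{n}\,
\lambda _{p},\qquad H_{n}=\frac{[\lambda ^{n+1}]_{\geqslant r}}{n+1},\qquad
n\geqslant 1,  \label{lax}
\end{equation}
where the brackets select the indicated powers of $p$. We use the standard
facts that the right hand sides contain only powers less than $r$, and that
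these flows commute (see \bc{TT}, \bc{Li}, \bc{BS}). For a family, introduce
the one-form
\begin{equation*}
\omega =\frac{d\lambda }{\lambda _{p}}=\sum_{k\geqslant 0}\omega
_{k}\,p^{r-1-k},
\end{equation*}
where $d$ is taken at fixed $p$. The forms $\omega _{k}$ and $du^{k}$ are
related by an invertible triangular transformation. Applying $d$ to
$d\lambda =\lambda _{p}\omega $, we get
\begin{equation}
d\omega =\omega \wedge \omega _{p}.  \label{flat}
\end{equation}
After division by $\lambda _{p}$, the flows \br{lax} become
\begin{equation}
\omega (\partial _{t_{n}})=[h_{n}\,\omega (\partial _{x})]_{<r}
=h_{n}(S)\,\omega (\partial _{x}).  \label{flows}
\end{equation}
Here $h_{n}=\partial _{p}H_{n}$ is a polynomial of degree exactly $n$, and
$S\varphi =[p\varphi ]_{<r}$ is the shift operator. The matrices
$V=h_{1}(S)$ of the three chains are $S$, $S+a$ and $c^{2}S$.

An $N$\textit{-component reduction} is a family over an $N$-dimensional
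manifold $M$ such that the $du^{k}$ span $T^{\ast }M$, and the chain holds
identically by virtue of a system $u_{t}=V(u)u_{x}$ on $M$. Reductions which
differ by a change of coordinates on $M$ are identified. By \br{flows}, the
second condition means that the spaces $\omega (T_{u}M)$ are invariant under
$S$. Hence a reduction is preserved by all flows \br{lax}.

\begin{lemma}\label{tangent}
A family over an $N$-dimensional manifold $M$ is a reduction if and only if,
at each point,
\begin{equation}
\omega (T_{u}M)=p^{r}\,\Pol_{N}/P  \label{space}
\end{equation}
for a monic polynomial $P$ of degree $N$. In this case
$P=\det (p-S|_{T_{u}M})$ and $\omega =p^{r}Q/P$, where
$Q:T_{u}M\rightarrow \Pol_{N}$ is an isomorphism which turns $S$ into
multiplication by $p$ modulo $P$.
\end{lemma}

\begin{proof}
On a reduction $\omega _{k}=\omega _{0}\circ S^{k}$, so
$\omega =p^{r}\omega _{0}\circ (p-S)^{-1}=p^{r}Q/P$ with $\deg Q<N$. The map
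$Q$ is injective because the $\omega _{k}$ span the cotangent space.
Conversely, the space \br{space} has dimension $N$, and
$S(p^{r}f/P)=p^{r}(pf\bmod P)/P$.
\end{proof}

Thus every root of $P$ carries exactly one Jordan block of $V$, and the size
of the block is the multiplicity of the root.

Let $e$ be the vector field on $M$ defined by $Q(e)=1$. Substitution of
$\omega =p^{r}Q/P$ in \br{flat} gives
$P\,dQ=(dP-p^{r}Q_{p})\wedge Q$. Evaluating this on a pair $(X,e)$, we obtain
\begin{equation}
X(P)\equiv p^{r}f_{p}+e(P)f\pmod P,\qquad f=Q(X).  \label{GT}
\end{equation}
This form of the Gibbons--Tsarev equations for the speeds remains valid when
the speeds collide.

\begin{theorem}\label{jordan}
Let $M$ be a connected reduction.

\textup{(i)} Let $v_{1},\dots ,v_{l}$ be distinct roots of $P$ at a point
$u_{0}$, nonzero if $r>0$, with multiplicities $m_{1},\dots ,m_{l}$. The
points near $u_{0}$ at which none of these roots splits form a smooth
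submanifold of codimension $\sum (m_{j}-1)$.

\textup{(ii)} If $r>0$ and $p^{m}$ divides $P$ identically on $M$, then
$m\leqslant r$.

\textup{(iii)} Outside a hypersurface all eigenvalues of $V$ are simple,
unless $r=2$ and $p^{2}$ divides $P$ identically. In that case $V$ is nowhere
diagonalisable. Outside a hypersurface it has one $2\times 2$ block with
eigenvalue zero, and its other eigenvalues are simple.
\end{theorem}

\begin{proof}
(i) Near $(v_{j},u_{0})$ write
\begin{equation*}
P=U_{j}\Bigl(\eta ^{m_{j}}+\sum_{k=0}^{m_{j}-2}\alpha _{jk}(u)\eta ^{k}\Bigr),
\qquad \eta =p-v_{j}(u),
\end{equation*}
where $U_{j}\neq 0$ and $v_{j}(u)$ is the mean of the roots close to $v_{j}$.
The set in question is given by the equations $\alpha _{jk}=0$. At $u_{0}$,
formula \br{GT} yields
\begin{equation*}
U_{j}\sum_{k}X(\alpha _{jk})\eta ^{k}\equiv p^{r}f_{p}+e(P)f
\pmod{\eta ^{m_{j}-1}}.
\end{equation*}
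If $f=\sum f_{k}\eta ^{k}$, the coefficient of $\eta ^{k}$ on the right is
$(k+1)v_{j}^{r}f_{k+1}$ plus a combination of $f_{0},\dots ,f_{k}$. So the
right hand side can be prescribed by a choice of $f$ modulo $\eta ^{m_{j}}$.
Since $\sum m_{j}\leqslant N$, Hermite interpolation gives one
$f\in \Pol_{N}$ which does this for all $j$. Hence the $d\alpha _{jk}$ are
independent.

(ii) We may assume $m\geqslant 2$, so $N\geqslant 2$. By \br{GT}, $p^{m}$
divides $p^{r}f_{p}+e(P)f$ for every $f\in \Pol_{N}$. It also divides $e(P)$.
The choice $f=p$ shows that it divides $p^{r}$.

(iii) By (i), a multiple root can persist on an open set only if $r>0$ and the
root is zero there. It remains to apply (ii) and Lemma \ref{tangent}.
\end{proof}

\textbf{Remark}: Formula \br{GT} also holds for real $C^{\infty }$ reductions.
The same argument with complex tangent vectors gives the alternative (iii) for
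them, on each component of the open dense set where the multiplicities are
locally constant.

\medskip

For $r>0$ we shall write
\begin{equation}
P=p^{m}\tilde{P},\qquad \tilde{P}(0,u)\not\equiv 0,\qquad
0\leqslant m\leqslant r.  \label{index}
\end{equation}
We call $m$ the \textit{index} of the reduction. A point $u$ is
\textit{resonant} if $\tilde{P}(0,u)=0$. The resonant points form a
hypersurface, possibly empty.

\section{Cauchy problem for hydrodynamic reductions}

The usual count of reductions rests on Riemann invariants, and is not
available at a multiple root. Instead, we sweep out a reduction from a curve
by the flows \br{lax}.

\begin{lemma}\label{cauchy}
Let $\gamma $ be a curve $\lambda (p,x)$ in $\M_{r}$ such that
\begin{equation}
\lambda _{x}/\lambda _{p}=p^{r}f/P.  \label{rat}
\end{equation}
Here $P$ is monic of degree $N$ and $f\in \Pol_{N}$; both are holomorphic in
$x$, and they are coprime at $x=0$. Then $\gamma $ lies in a unique germ $M$
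of an $N$-component reduction. Its characteristic polynomial along $\gamma $
is $P$. Every reduction containing $\gamma $ contains $M$.
\end{lemma}

\begin{proof}
First we show that a flow $t=t_{n}$ with initial data satisfying \br{rat} has
a holomorphic solution which again satisfies \br{rat}. The data may depend on
parameters. Let $g$ be the remainder of $h_{n}f$ modulo $P$, and put
$\varphi =p^{r}f/P$, $\psi =p^{r}g/P$. Then $\psi =[h_{n}\varphi ]_{<r}$.
Consider the system
\begin{align}
fP_{t}-Pf_{t}&=gP_{x}-Pg_{x}+p^{r}(fg_{p}-gf_{p}),  \label{fP}\\
\lambda _{t}&=\psi \lambda _{p}.  \label{lam}
\end{align}
The right hand side of \br{fP} belongs to $\Pol_{2N}$, because
$r\leqslant 2$. Since $f$ and $P$ are coprime, the map
$(P_{t},f_{t})\mapsto fP_{t}-Pf_{t}$ is an isomorphism
$\Pol_{N}\oplus \Pol_{N}\rightarrow \Pol_{2N}$. So \br{fP} can be solved for
$P_{t}$ and $f_{t}$. The operator $\psi \partial _{p}$ does not raise degrees.
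Therefore \br{lam} expresses $u_{t}^{k}$ as an affine function of
$u^{0},\dots ,u^{k}$, with coefficients determined by $\psi $.

Let $h_{n}$ depend only on $u^{0},\dots ,u^{K}$. Then these moments and the
coefficients of $f$ and $P$ satisfy a closed first order system, and the
Cauchy--Kovalevskaya theorem solves it in a polydisc. The remaining moments
are found in turn from linear ODEs in $t$, so they are holomorphic in the same
polydisc. Equation \br{fP} is equivalent to
$\psi _{x}-\varphi _{t}=\varphi \psi _{p}-\psi \varphi _{p}$. For
$E=\lambda _{x}-\varphi \lambda _{p}$ this gives
\begin{equation*}
E_{t}=\psi \lambda _{px}-\varphi \psi \lambda _{pp}
+(\psi _{x}-\varphi _{t}-\varphi \psi _{p})\lambda _{p}=\psi E_{p}.
\end{equation*}
This is a triangular homogeneous linear system for the coefficients of $E$,
with zero initial data. Hence $E=0$. Thus \br{rat} persists, and \br{lam} is
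the flow \br{flows}.

Apply this step successively for $t_{1},\dots ,t_{N-1}$. We obtain a family
$\lambda (p,x,t_{1},\dots ,t_{N-1})$ which satisfies \br{rat} everywhere, and
satisfies the $n$th flow when $t_{n+1}=\dots =t_{N-1}=0$. These flow equations
and $\gamma $ determine its Taylor series. Since the flows commute, they have
a joint formal solution with initial data $\gamma $, and the two series must
coincide. So the family satisfies all $N-1$ flows everywhere. With $t_{0}=x$
and $h_{0}=1$ we have
\begin{equation*}
\omega (\partial _{t_{n}})=p^{r}(h_{n}f\bmod P)/P,\qquad n=0,\dots ,N-1.
\end{equation*}
These vectors form a basis of \br{space}, because $\deg h_{n}=n$ and $f$ is
invertible modulo $P$. By Lemma \ref{tangent} the family is a reduction $M$.

If a reduction $M^{\prime }$ contains $\gamma $, the same successive Cauchy
problems can be solved inside $M^{\prime }$. The Taylor series is the same,
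so $M\subset M^{\prime }$. If $\dim M^{\prime }=N$, the germs are equal.
\end{proof}

Let $u(s)$ be the trajectory of $e$ through the base point $u(0)$ of a
reduction. We call $\Pi (p,s)=P(p,u(s))$ the \textit{Cauchy polynomial} of the
germ.

\begin{theorem}\label{param}
Fix $r\in \{0,1,2\}$, $N\geqslant 1$ and $\lambda _{0}\in \M_{r}$. The map
$M\mapsto \Pi $ is a bijection from the germs of $N$-component reductions at
$\lambda _{0}$ onto the polynomials
\begin{equation*}
\Pi (p,s)=p^{N}+\Pi _{1}(s)p^{N-1}+\dots +\Pi _{N}(s)
\end{equation*}
with arbitrary holomorphic germs $\Pi _{1},\dots ,\Pi _{N}$ at $s=0$. For
$r>0$ the index of $M$ is the largest $m\leqslant r$ such that $p^{m}$ divides
$\Pi $.
\end{theorem}

\begin{proof}
Given $\Pi $, the equation
\begin{equation}
\lambda _{s}=p^{r}\lambda _{p}/\Pi ,\qquad \lambda |_{s=0}=\lambda _{0}
\label{curve}
\end{equation}
is a triangular linear system for the moments, so it defines a unique curve.
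A reduction has Cauchy polynomial $\Pi $ exactly when it contains this curve
and $P=\Pi $ along it. Lemma \ref{cauchy} with $f=1$ gives one and only one
such reduction.

Suppose that $p^{m}$ divides $\Pi $ and $m\leqslant r$. In the construction
above $f|_{p=0}\neq 0$ near the base point, so \br{fP} gives
\begin{equation*}
P_{t}\equiv f^{-1}\bigl(gP_{x}+(f_{t}-g_{x})P\bigr)\pmod{p^{m}}.
\end{equation*}
This is a homogeneous linear system for $P$ modulo $p^{m}$. By uniqueness,
divisibility by $p^{m}$ is preserved at each step. Together with Theorem
\ref{jordan}(ii), this proves the last statement.
\end{proof}

In particular, every choice of Jordan blocks with distinct eigenvalues occurs
at a point of some reduction.

\section{Benney hydrodynamic chain}

For $r=0$ the reductions can be constructed without solving a nonlinear PDE.
Consider a family in $\M_{0}$ with parameter $u$ near $0$. Suppose that
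$\omega $ is a polynomial in $\mu $ divided by a monic polynomial, both
holomorphic in $u$. By \br{flat}, the Loewner equation $d\mu +\omega =0$ is
completely integrable. A \textit{first integral at} $v\in \mathbb{C}$ is a
holomorphic germ $\Lambda (\mu ,u)$ at $(v,0)$ such that
\begin{equation}
d\Lambda =\Lambda _{\mu }\,\omega ,\qquad \Lambda (\mu ,0)\neq \mathrm{const}.
\label{int}
\end{equation}
Its \textit{group} consists of the conformal germs which fix $v$ and preserve
$\Lambda (\mu ,0)$. In a suitable local coordinate $\zeta $ we have
$\Lambda (\mu ,0)=\Lambda (v,0)+\zeta ^{n}$, and the group consists of the $n$
rotations of $\zeta $. Every finite group of conformal germs at $v$ has this
form, since averaging linearises it. If the group is trivial, then $\omega $
is holomorphic at $(v,0)$ by \br{int}.

Let $\G=\{(v_{j},G_{j})\}$ be a finite set of distinct points of
$\mathbb{C}$, each with a finite group $G_{j}$ of conformal germs fixing it,
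of order $n_{j}\geqslant 2$. We say that the family is \textit{of type} $\G$
if it has a first integral with the group $G_{j}$ at each $v_{j}$, and
$\omega $ is holomorphic at all other points $(\mu ,0)$.

\begin{lemma}\label{glue}
For every $\G$ and $\lambda _{0}\in \M_{0}$ there is a reduction $L(\G)$ of
type $\G$ through $\lambda _{0}$, with $N=\sum (n_{j}-1)$ components, which
contains every family of type $\G$ through $\lambda _{0}$.
\end{lemma}

\begin{proof}
Choose coordinates $\zeta _{j}$ which linearise the groups $G_{j}$, and put
\begin{equation*}
F_{j}(\eta ,\tau )=\eta ^{n_{j}}+\sum_{k=0}^{n_{j}-2}\tau _{jk}\eta ^{k}.
\end{equation*}
Fix a small $\rho >0$, and let $\tau \in \mathbb{C}^{N}$ be close to zero.
Remove the discs $|\zeta _{j}(\nu )|\leqslant \rho $ from the Riemann sphere
with the coordinate $\nu $. Attach the discs
$|F_{j}(\eta _{j},\tau )|<(2\rho )^{n_{j}}$ along the annuli
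$\rho <|\zeta _{j}|<2\rho $ by the rule
\begin{equation}
\zeta _{j}(\nu )=F_{j}(\eta _{j},\tau )^{1/n_{j}},  \label{weld}
\end{equation}
where the branch close to $\eta _{j}$ is taken. We get a holomorphic family of
spheres $\Sigma _{\tau }$, whose germ at $\tau =0$ does not depend on $\rho $.
A holomorphic family of mutually isomorphic compact complex manifolds is
locally trivial \bc{FG}. Hence the unique global coordinate $\mu $ on
$\Sigma _{\tau }$ with $\mu =\nu +O(1/\nu )$ at infinity is holomorphic in
$\tau $. Define $L(\G)$ by
\begin{equation}
\lambda (\mu ,\tau )=\lambda _{0}(\nu (\mu ,\tau )).  \label{sol}
\end{equation}

Then $\omega =d\nu /\nu _{\mu }$. This form is holomorphic on the outer part of
$\Sigma _{\tau }$ and vanishes at infinity. By \br{weld} it continues into the
$j$th disc as
\begin{equation*}
\omega =\frac{d\Lambda _{j}}{\partial _{\mu }\Lambda _{j}}
=\frac{1}{\partial _{\mu }\eta _{j}}\Bigl(d\eta _{j}
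+\frac{\sum_{k}\eta _{j}^{k}\,d\tau _{jk}}{\partial _{\eta }F_{j}}\Bigr),
\qquad \Lambda _{j}=F_{j}(\eta _{j}(\mu ,\tau ),\tau ).
\end{equation*}
So $\omega $ takes values in $\Pol_{N}/P$, where the roots of the monic
polynomial $P$ are the $N$ zeros of the functions $\partial _{\eta }F_{j}$. At
$\tau =0$ the only pole of $\omega (\partial /\partial \tau _{jk})$ is
$v_{j}$, and its order is exactly $n_{j}-1-k$. These $N$ functions are
independent. By Lemma \ref{tangent}, \br{sol} is a reduction. The first
integrals $\Lambda _{j}$ show that it is of type $\G$.

Now take any family of type $\G$ through $\lambda _{0}$, with first integrals
$\Lambda _{j}$. The function $\Lambda _{j}(\mu ,0)$ is an invertible function
of $\zeta _{j}^{n_{j}}$, so we may assume that it equals $\zeta _{j}^{n_{j}}$.
The deformation $F_{j}$ of $\eta ^{n_{j}}$ is versal (see \bc{AGV}). That is,
there are holomorphic germs $\eta _{j}(\mu ,u)$ and $\tau (u)$ with
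\begin{equation*}
\Lambda _{j}=F_{j}(\eta _{j}(\mu ,u),\tau (u)),\qquad
\eta _{j}(\mu ,0)=\zeta _{j}(\mu ),\qquad \tau (0)=0.
\end{equation*}
Take $\rho $ so small that they are defined for $|\zeta _{j}|<3\rho $. Outside
the discs $|\zeta _{j}|<\rho /2$ the Loewner equation is regular for small
$u$. This includes infinity, where $\omega =O(1/\mu )$. By the Frobenius
theorem it has there a unique solution $\nu (\mu ,u)$ of
$d\nu =\nu _{\mu }\omega $ with $\nu (\mu ,0)=\mu $, and
$\nu =\mu +O(1/\mu )$.

On the annuli $\Lambda _{j}=\zeta _{j}(\nu )^{n_{j}}$, since both sides are
first integrals and they agree at $u=0$. Thus $\nu $ and the $\eta _{j}$ obey
\br{weld}, and define a holomorphic map of the $\mu $-sphere to
$\Sigma _{\tau (u)}$. It has degree one, because $\nu $ has a single simple
pole. Hence $\mu $ is the normalised coordinate on $\Sigma _{\tau (u)}$.
Finally, $\lambda =\lambda _{0}(\nu (\mu ,u))$, because both sides solve the
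triangular system $d\lambda =\lambda _{\mu }\omega $ with the same initial
value. So the family is \br{sol} with $\tau =\tau (u)$.
\end{proof}

\begin{theorem}\label{benney}
The map $\G\mapsto L(\G)$ is a bijection onto the set of all germs of Benney
reductions at $\lambda _{0}$. At the base point
$P=\prod (\mu -v_{j})^{n_{j}-1}$.
\end{theorem}

\begin{proof}
Let $M$ be a reduction. The integrable form $P\,d\mu +Q$ has no zeros, since
$Q(e)=1$. By the Frobenius theorem, near every point $(v,0)$ there is a
function $\Lambda $ with
\begin{equation}
\Lambda _{\mu }=UP,\qquad d\Lambda =UQ,\qquad U\neq 0.  \label{subm}
\end{equation}
At a root of multiplicity $m_{j}$ its group has order $m_{j}+1$. So $M$ is of
some type $\G$ with $\sum (n_{j}-1)=\dim M$, and $M=L(\G)$ by Lemma \ref{glue}.

The first integrals $F_{j}$ of $L(\G)$ are submersions, because
$\partial F_{j}/\partial \tau _{j0}=1$. Any two submersive first integrals are
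invertible functions of each other, and so have the same group. Hence the
reduction determines $\G$.
\end{proof}

\textbf{Remark}: By \br{subm}, the differential of a simple critical value of
$F_{j}$ is proportional to $Q|_{\mu =v}$, where $v$ is the corresponding root
of $P$. This is a left eigenvector of $V$. So the Riemann invariants of
\emph{every} Benney reduction branch as the critical values of the polynomials
$F_{j}$. For groups of order two, \br{weld} is a Schiffer type variation, and
is a local counterpart of the slit maps of \bc{GT2}. The linear rotation group
of order $n$ at the origin, with $\lambda _{0}=\mu $, gives the familiar
reduction in which $\lambda ^{n}$ is a polynomial (see \bc{Krich}).

\section{Miura type and reciprocal transformations}

Let $r=1$ or $r=2$, and put $c=1$ in the first case. The substitution
$\mu =cp+a$ defines the Miura map $\pi :\M_{r}\rightarrow \M_{0}$. Its fibres
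have the coordinates $a$ or $(a,c)$. We say that a reduction $M$ \textit{lies
over} a Benney reduction $L$ if $\pi (M)\subset L$. Any number of components
is allowed for $L$, including zero. Every reduction recalculated from $L$ by
\br{miura} lies over $L$, however $a$ and $c$ are chosen. If $\omega ^{B}$ is
the form $\omega $ of the Benney chain, the chain rule gives
\begin{equation}
c\,\omega (p)=p\,dc+da+\omega ^{B}(cp+a).  \label{gauge}
\end{equation}
Thus $d\pi $ discards the polynomial part of $\omega $, up to the affine
change of variable. Also $d\mu +\omega ^{B}=c\,(dp+\omega )$, so the two
Loewner equations have the same first integrals.

\begin{theorem}\label{lift}
Let $L$ be an $n$-component Benney reduction.

\textup{(i)} The preimage $\pi ^{-1}(L)$ is a reduction of index $r$ with $n+r$
components.

\textup{(ii)} Near a point where $a$ is not a characteristic speed of $L$, take
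a first integral $\Lambda $ of $L$ with $\Lambda _{\mu }(a,u)\neq 0$, and put
\begin{equation*}
I_{1}=\Lambda (a,u),\qquad I_{2}=c\,\Lambda _{\mu }(a,u).
\end{equation*}
For $0\leqslant m<r$, each common level set of $I_{1},\dots ,I_{r-m}$ in
$\pi ^{-1}(L)$ is a reduction of index $m$ with $n+m$ components.

\textup{(iii)} Every reduction of index $r$ has the form \textup{(i)} near each
of its points. Every reduction of index $m<r$ has the form \textup{(ii)} near
each non-resonant point. In both cases $L$ is unique.
\end{theorem}

\begin{proof}
(i) Let $P_{L}$ be the characteristic polynomial of $L$, and put
$\tilde{P}(p)=c^{-n}P_{L}(cp+a)$. By \br{gauge}, the tangent spaces of
$\pi ^{-1}(L)$ are
\begin{equation*}
\Pol_{r}+\Pol_{n}/\tilde{P}=\Pol_{n+r}/\tilde{P}.
\end{equation*}
This is \br{space} with $P=p^{r}\tilde{P}$.

(ii) The function $\hat{\Lambda}=\Lambda (cp+a,u)=I_{1}+I_{2}p+\dots $
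satisfies $d\hat{\Lambda}=\hat{\Lambda}_{p}\omega $. Hence
$dI_{1},\dots ,dI_{r-m}$ vanish on a vector $X$ exactly when $\omega (X)$ is
divisible by $p^{r-m}$ at $p=0$. Since $\tilde{P}(0)\neq 0$, these are $r-m$
independent conditions. They leave the space
$p^{r-m}\Pol_{n+m}/\tilde{P}$, which is \br{space} with $P=p^{m}\tilde{P}$.

(iii) Let $M$ have $N$ components and index $m$, and put $n=N-m$. Its tangent
spaces are $p^{r-m}\Pol_{N}/\tilde{P}$. In both cases $p^{r-m}$ and
$\tilde{P}$ are coprime. So $p^{r-m}f/\tilde{P}$ is a polynomial exactly when
$\tilde{P}$ divides $f$, and the kernel of $d\pi $ has constant dimension $m$.
By the constant rank theorem $L=\pi (M)$ is an $n$-dimensional manifold. Its
tangent spaces lie in $\Pol_{n}/\tilde{P}$, written in the variable $\mu $,
and fill this space by dimension. Hence $L$ is a reduction. Finally, $M$ lies
in $\pi ^{-1}(L)$, the functions $I_{1},\dots ,I_{r-m}$ are constant on $M$,
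and $\dim M=n+m$. This gives the required form. In (i) and (ii) the map $\pi $
is a submersion onto $L$, so $L$ is unique.
\end{proof}

For $m=0$ and simple roots, this is the correspondence of \bc{Manas}. At a
resonant point the rank of $\pi $ can drop, and $\pi (M)$ can be singular. It
may still be contained in a Benney reduction with more components. The next
theorem decides when this happens.

\begin{theorem}\label{criterion}
Let $M$ be a germ of a reduction of index $m$, with Cauchy polynomial
$\Pi =p^{m}\tilde{\Pi}$. Then $M$ lies over a Benney reduction if and only if
the equation
\begin{equation}
\tilde{\Pi}(p,s)\,dp+p^{r-m}\,ds=0  \label{ode}
\end{equation}
has a nonconstant holomorphic first integral near $p=s=0$.
\end{theorem}

\begin{proof}
Equation \br{ode} is the Loewner equation $dp+\omega =0$ along the curve
$\gamma $ given by \br{curve}. Suppose that $M$ lies over $L$. Take the first
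integral \br{subm} of $L$ at $\mu =a(0)$. Its restriction to $\gamma $, with
$\mu =c(s)p+a(s)$, is a nonconstant first integral of \br{ode}.

Conversely, let $\Lambda $ be such an integral, so that
\begin{equation}
\tilde{\Pi}\,\Lambda _{s}=p^{r-m}\Lambda _{p}.  \label{pde}
\end{equation}
Then $\Lambda (p,0)$ is not constant. Otherwise
$\Lambda =\mathrm{const}+s^{l}K(p)+O(s^{l+1})$ with $l\geqslant 1$ and
$K\not\equiv 0$, and the coefficient of $s^{l-1}$ in \br{pde} gives the
contradiction $l\,\tilde{\Pi}(p,0)K=0$. At the nonzero roots of
$\tilde{\Pi}(p,0)$ equation \br{ode} is nonsingular. So it has first integrals
there too, and they are nonconstant at $s=0$ for the same reason.

Discard the points with trivial groups. By \br{gauge}, the curve
$\pi (\gamma )$ is a family of some type $\G$. By Lemma \ref{glue} it lies in
$L(\G)$. Thus the reduction $\pi ^{-1}(L(\G))$ contains $\gamma $, and by Lemma
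\ref{cauchy} it contains $M$.
\end{proof}

\section{Modified Benney hydrodynamic chain}

Let $u_{t}=V(u)u_{x}$ be a Benney reduction. Theorem \ref{lift} gives two
types of reductions of \br{B}. For index $1$, the moment $a=B^{0}$ is an
additional field, and the system is
\begin{equation}
u_{t}=V(u)u_{x},\qquad a_{t}=\partial _{x}\Bigl(\frac{a^{2}}{2}+A^{0}(u)\Bigr).
\label{mb}
\end{equation}
For index $0$, the field $a$ is eliminated by the constraint
$\Lambda (a,u)=\mathrm{const}$.

\begin{theorem}\label{mB}
These two types exhaust the germs of reductions of \br{B}, apart from the germs
of index $0$ at resonant points. Such a germ can lie over a Benney reduction
only if $\Pi _{s}(0,0)$ is a positive rational number.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{lift}(iii). For the remaining germs
$\Pi (0,0)=0$, and $\Pi (0,s)\not\equiv 0$ by Theorem \ref{param}. Let
$\Lambda $ be a nonconstant solution of \br{pde}. Setting $p=0$, we see that
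$\Lambda (0,s)$ is constant. So
\begin{equation}
\Lambda =\mathrm{const}+K_{l}(s)p^{l}+K_{l+1}(s)p^{l+1}+\dots ,\qquad
l\geqslant 1,\quad K_{l}\not\equiv 0.  \label{exp}
\end{equation}
The coefficient of $p^{l}$ gives $\Pi (0,s)K_{l}^{\prime }=lK_{l}$. Hence
$K_{l}$ vanishes at $s=0$, to some order $i\geqslant 1$, and
$\Pi _{s}(0,0)=l/i$.
\end{proof}

For instance, take $\lambda _{0}=p$ and $\Pi =p+\sigma s$, where
$\sigma \neq 0,-1$. Then \br{curve} gives the one-component reduction
\begin{equation*}
\lambda =p\Bigl(1+\frac{(1+\sigma )s}{p}\Bigr)^{1/(1+\sigma )},\qquad
s_{t}=(1-\sigma )ss_{x}.
\end{equation*}
If $\sigma =l/i$ with positive integers $l$ and $i$, then
$p^{l}(p+(1+\sigma )s)^{i}$ is a first integral. So near $s=0$ this reduction
lies over a Benney reduction if and only if $\sigma $ is a positive rational
number.

\section{Dispersionless 2+1 Harry Dym equation}

Under \br{miura} we have $\partial _{x}=c\,\partial _{z}$ and
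$\partial _{t}=\partial _{y}+ac\,\partial _{z}$. The system \br{mb}, together
with $c_{t}=(ac)_{x}$, becomes
\begin{equation}
u_{y}=c\,(V(u)-a)\,u_{z},\qquad a_{y}=c\,\partial _{z}A^{0}(u),\qquad
c_{y}=c^{2}a_{z}.  \label{hd}
\end{equation}
This is the reduction $\pi ^{-1}(L)$ of the chain \br{C}.

\begin{theorem}\label{HD}
Every germ of an $N$-component reduction of \br{C} belongs to exactly one of
the following classes.

\textup{(a)} Index $2$. It is the system \br{hd} over a Benney reduction with
$N-2$ components. These are precisely the nowhere diagonalisable reductions.

\textup{(b)} Index $1$, at a non-resonant point. It is the restriction of
\br{hd}, over a Benney reduction with $N-1$ components, to
$\Lambda (a,u)=\mathrm{const}$.

\textup{(c)} Index $0$, at a non-resonant point. It is the restriction of
\br{hd}, over a Benney reduction with $N$ components, to
$\Lambda (a,u)=\mathrm{const}$, $c\,\Lambda _{\mu }(a,u)=\mathrm{const}$.

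\textup{(d)} Index $1$, at a resonant point. It lies over a Benney reduction
exactly when $\tilde{\Pi}\,dq+q\,ds=0$ has a nonconstant holomorphic first
integral at the origin. For this $\tilde{\Pi}_{s}(0,0)$ must be a positive
rational number.

\textup{(e)} Index $0$, at a resonant point. It lies over no Benney reduction.
\end{theorem}

\begin{proof}
Cases (a), (b), (c) follow from Theorems \ref{jordan} and \ref{lift}. Case (d)
follows from Theorem \ref{criterion} and the computation in the proof of
Theorem \ref{mB}. In case (e) we have $\Pi (0,0)=0$ and
$\Pi (0,s)\not\equiv 0$, and \br{pde} reads
$\Pi \Lambda _{s}=q^{2}\Lambda _{q}$. A nonconstant solution again has the form
\br{exp}, with $q$ in place of $p$. The coefficient of $q^{l}$ shows that
$K_{l}$ is a nonzero constant. The next coefficient gives
$\Pi (0,s)K_{l+1}^{\prime }=lK_{l}$, which is impossible at $s=0$.
\end{proof}

Class (e) consists of the germs at which $\det V$ vanishes without vanishing
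identically. By Theorem \ref{param} they depend on $N$ functions of one
variable, subject only to $\Pi _{N}(0)=0$ and $\Pi _{N}\not\equiv 0$. For
instance, the series
\begin{equation*}
\lambda =q\exp \Bigl(se^{1/q}-\sum_{k\geqslant 1}\frac{1}{k\cdot k!\,q^{k}}
\Bigr)
\end{equation*}
satisfies $\lambda _{s}/\lambda _{q}=q^{2}/(q-s)$. It reduces \br{C} to the
equation $s_{y}=se^{2s}s_{z}$. Near $s=0$ this reduction cannot be obtained
from a Benney reduction with any number of components.

The examples of \bc{Pavlov} fit into class (c). The Zakharov reduction
\bc{Zakh} with the fields $a^{k},b^{k}$ gives the reduction of class (a) with
\begin{equation*}
\lambda =cq+a+\sum_{k}\frac{b^{k}}{cq+a-a^{k}}.
\end{equation*}
For $\Lambda =1/\lambda $, the level $I_{1}=0$, $I_{2}=1$ is $a=a^{i}$,
$c=b^{i}$, which is the choice made in \bc{Pavlov}. For the waterbag reduction
$\lambda =\mu -\sum \varepsilon _{k}\ln (\mu -a^{k})$ one takes
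$\Lambda =\exp (-\lambda /\varepsilon _{i})$ and $I_{1}=0$. The equations for
$a$ and $c$ appear in \bc{Pavlov} as the first two negative equations of the
Benney chain. The Jordan block arises when $a$ and $c$ are kept as independent
fields.

Finally, let us show that the systems \br{hd} remain integrable in spite of
the Jordan block. We use the classical method of Jacobi. Let $u(x,t)$ solve the
Benney reduction; generic solutions are given by the generalised hodograph
method \bc{Tsarev}. Take a first integral with $\Lambda _{\mu }\neq 0$, and
solve $\Lambda (\mu ,u(x,t))=\ell $ for $\mu =\mu (\ell ,x,t)$. Since
$\omega (\partial _{t})=\mu \,\omega (\partial _{x})-A_{x}^{0}$, we have
$\mu _{t}=\mu \mu _{x}+A_{x}^{0}$ at fixed $\ell $. So a quadrature gives a
function $\Phi (\ell ,x,t)$ with
\begin{equation*}
\Phi _{x}=\mu ,\qquad \Phi _{t}=\frac{\mu ^{2}}{2}+A^{0}.
\end{equation*}
Put $a=\mu (\ell (x,t),x,t)$. The equation for $a$ in \br{mb} becomes
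$\ell _{t}=a\ell _{x}$. The operator $\partial _{t}-a\partial _{x}$ then
annihilates $\ell $, $z$ and $\Phi _{\ell }(\ell (x,t),x,t)$. Hence all
solutions of \br{hd} with $\ell _{x}\neq 0$ have the form
\begin{equation*}
\Phi _{\ell }(\ell ,x,t)=\chi _{1}(\ell ),\qquad z=\chi _{2}(\ell ),\qquad
y=t,\qquad a=\mu (\ell ,x,t),\qquad c=z_{x}.
\end{equation*}
Conversely, let $\chi _{1}$ and $\chi _{2}$ be arbitrary functions with
$\chi _{1}^{\prime }\neq \Phi _{\ell \ell }$ and $\chi _{2}^{\prime }\neq 0$.
Differentiation of the first relation gives $\ell _{x}\neq 0$ and
$\ell _{t}=a\ell _{x}$. Then $dz=c\,dx+ac\,dt$ with $c\neq 0$, and these
formulas solve \br{hd}.

\end{document}
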